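\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{peel}{The Peeling Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\comp}{comp}

\begin{document}

\title{A proof of the Brown--Erey conjecture\\ and sharp forms of Tomescu's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015, Brown and Erey conjectured that among $2$-connected graphs of order $n$ and chromatic number $k\ge4$, a $k$-clique with one ear has the most proper $q$-colorings for every $q\ge k$. We prove this strengthening of Tomescu's conjecture in full. For large $k$ we also find the exact maximum over connected $k$-chromatic graphs with no $k$-clique. Finally, we show that for fixed $q\ge k\ge 4$ the maximum over $k$-critical graphs is $(q-1)^{n-(1+o(1))((k-2)!\,n)^{1/(k-2)}}$, which answers a question of Fox, He and Manners asymptotically.
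\end{abstract}

\section{Introduction}

A \emph{$q$-coloring} of a finite simple graph $G=(V,E)$ is a map $c:V\to[q]$ giving adjacent vertices different colors. The number of such maps is the \emph{chromatic polynomial} $P_G(q)$; in this paper $q$ is always an integer. A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least two. We write $(q)_k=q(q-1)\cdots(q-k+1)$.

Tomescu conjectured that a connected graph $G$ of order $n$ with $\chi(G)=k\ge4$ satisfies
\begin{equation}\label{eq:tomescu}
P_G(q)\le (q)_k(q-1)^{n-k},
\end{equation}
with equality only when its $2$-core is $K_k$. He posed this for $q=k$ in 1971 \cite{To71} and for all $q\ge k$ in 1990 \cite{To90}. Knox and Mohar \cite{KM4,KM5} settled $k=4$ and $k=5$. Fox, He and Manners \cite{FHM} settled $q=k$ by an entropy argument, which Sun, Wang and Zeng \cite{SWZ} have very recently extended to all the remaining cases.

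The extremal graphs for \eqref{eq:tomescu} have cut vertices when $n>k$, so one expects a better bound for $2$-connected graphs. Let $G_{n,k}$ be obtained from $K_k$ by joining two of its vertices by a path with $n-k$ new interior vertices. Brown and Erey \cite{BE} conjectured that $G_{n,k}$ is the extremal $2$-connected graph for all $q\ge k\ge4$. Engbers, Erey, Fox and He \cite{EEFH} proved this for $q=k$, and Yang \cite{Ya} treated graphs that contain $K_k$ or have independence number two. We prove the whole conjecture.

\begin{thm}\label{thm:main}
Let $q\ge k\ge4$. If $G$ is a $2$-connected graph on $n>k$ vertices with $\chi(G)=k$, then
\[
P_G(q)\le (q-1)_{k-1}\big((q-1)^{n-k+1}+(-1)^{n-k}\big),
\]
with equality if and only if $G\cong G_{n,k}$.
\end{thm}

Critical graphs are $2$-connected, so Theorem \ref{thm:main} implies \eqref{eq:tomescu}; see Corollary \ref{cor:gap}. Of the results above, our proof uses only the case $q=k=4$.

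Much more can be gained by forbidding the clique. Let $D_k$ be the join of $K_{k-3}$ and $C_5$.

\begin{thm}\label{thm:stable}
There is an absolute constant $k_0$ such that the following holds for all $q\ge k\ge k_0$. If $G$ is a connected graph on $n$ vertices with $\chi(G)=k$ and no $k$-clique, then
\[
P_G(q)\le (q)_k\big((q-k+2)^2+1\big)(q-1)^{n-k-2},
\]
with equality if and only if the $2$-core of $G$ is $D_k$.
\end{thm}

For $q=k$ this is the bound of \cite{FHM} multiplied by $5/(k-1)^2$.

Our other two results concern large $n$. The next theorem was proved for $q=k$ in \cite{EEFH}, where the case of general $q$ for $\ell$-connected graphs was left as Conjecture 5.3.

\begin{thm}\label{thm:mindeg}
Fix $q\ge k\ge4$ and $\ell\ge3$. If $G$ is a connected graph on $n$ vertices with $\chi(G)=k$ and minimum degree at least $\ell$, then
\[
P_G(q)\le (q)_k(q-1)^{n-k-\ell+1}+O\big((q-2)^n\big).
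\]
For all large $n$, some $\ell$-connected such graph has at least $(q)_k(q-1)^{n-k-\ell+1}$ colorings.
\end{thm}

Fox, He and Manners \cite[Question 13]{FHM} asked for the maximum of $P_G(k)$ over $k$-critical graphs of order $n$. They record an upper bound of the form $(k-1)^{n-\Omega(\log n)}$, announced by Knox and Mohar. We determine the second term of the exponent, including its constant.

\begin{thm}\label{thm:critical}
Fix $q\ge k\ge4$. As $n\to\infty$, the maximum of $P_G(q)$ over $k$-critical graphs on $n$ vertices is
\[
(q-1)^{\,n-(1+o(1))\,((k-2)!\,n)^{1/(k-2)}}.
\]
\end{thm}

Our main tool is an inequality that we call the Peeling Lemma. It removes the color class of one vertex, and so passes from $(k,q)$ to $(k-1,q-1)$. Summing over a color class is a classical device. The difficulty here is that removing the class may disconnect the graph, and the lemma bounds the resulting loss in terms of a few sets being monochromatic. Those events are controlled by the vertex identification argument of \cite{FHM}.

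Section \ref{sec:peel} proves the Peeling Lemma. Section \ref{sec:setup} handles graphs containing $K_k$ and sets up the induction, which is completed in Section \ref{sec:main}. Theorems \ref{thm:stable}, \ref{thm:mindeg} and \ref{thm:critical} are proved in Sections \ref{sec:stable}, \ref{sec:mindeg} and \ref{sec:critical}.

\section{The Peeling Lemma}\label{sec:peel}

Throughout the paper $q\ge k\ge4$, and
\[
y=q-1,\qquad \theta=1-\frac1y.
\]
For a graph $F$ with $|F|$ vertices and $\comp(F)$ components, define
\[
p_q(F)=\frac{P_F(q)}{q^{\comp(F)}(q-1)^{|F|-\comp(F)}},
\]
and define $p_{q-1}$ in the same way. The denominator counts the colorings of a maximal spanning forest. The function $p_q$ is multiplicative over components. It is unchanged by adding an isolated vertex or an edge between two components, and adding any other edge cannot increase it. Hence
\begin{equation}\label{eq:mono}
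p_q(F)\le p_q(H)\qquad\text{whenever } H\subseteq F.
\end{equation}
Also $P_F(y)\le p_{q-1}(F)P_T(y)$ for every spanning forest $T$ of $F$, maximal or not.

A \emph{frame} in a connected graph $G=(V,E)$ consists of
\begin{itemize}
\item a vertex $v$;
\item a set $J$ that is either empty or consists of one vertex $w\ne v$ not adjacent to $v$;
\item an ordering of $U=V\setminus(J\cup\{v\})$ in which the first vertex is adjacent to $v$, and every later vertex $x$ has a nonempty set $B(x)$ of earlier neighbors in $U$.
\end{itemize}
Each $u\in N(v)$ other than the first vertex has the \emph{test set} $B(u)\cup\{v\}$. If $J=\{w\}$, then $w$ has the test set $N(w)$. For a coloring $c$, let $S(c)$ be the number of vertices whose test set is not monochromatic.

A frame also defines a random set $\mathbf A\subseteq U$. Go through $U$ in order, and call $x$ \emph{free} if $x\notin N(v)$ and $B(x)\not\subseteq\mathbf A$. Put each free vertex into $\mathbf A$ with probability $1/y$, and omit all other vertices. Let $\nu$ be the probability that $\mathbf A$ is independent.

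\begin{peel}
Let $G$ be connected with $\chi(G)=k$, and fix a frame. Suppose that $p_{q-1}(F)\le b$ for every graph $F$ with $\chi(F)\ge k-1$. Then, for a uniformly random $q$-coloring $c$ of $G$,
\[
p_q(G)\,\E\big[\theta^{-S(c)}\big]\le b\nu .
\]
\end{peel}

\begin{proof}
Let $n=|V|$. By symmetry of the colors, the left side is $y^{1-n}\sum\theta^{-S(c)}$, summed over colorings with $c(v)=q$. We group these colorings by the set $A=\{x\in U:c(x)=q\}$, which is independent and disjoint from $N(v)$. It suffices to show that the group of $A$ contributes at most $by^{n-1}\Pr[\mathbf A=A]$ to the sum.

Every vertex of $A$ is free with respect to $A$. So if $f$ vertices outside $A$ are free, then $\Pr[\mathbf A=A]=y^{-|A|}\theta^f$. Let $S_0$ count the vertices $u\in N(v)$, other than the first vertex, with $B(u)\not\subseteq A$. This is the contribution of $N(v)$ to $S(c)$ for every $c$ in the group.

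Join each vertex of $U\setminus A$ that has an earlier neighbor in $U\setminus A$ to one such neighbor. This gives a spanning forest $T$ of $G[U\setminus A]$ with $f+S_0$ edges, so
\begin{equation}\label{eq:forest}
\theta^{-S_0}P_T(y)=y^{|U|-|A|}\theta^f=y^{|U|}\Pr[\mathbf A=A].
\end{equation}
Deleting an independent set from $G$ leaves chromatic number at least $k-1$. If $J=\emptyset$, the group therefore has $P_{G[U\setminus A]}(y)\le bP_T(y)$ members, and \eqref{eq:forest} finishes the proof.

Now let $J=\{w\}$. Give a coloring weight $1$ if $N(w)$ is monochromatic and weight $\theta^{-1}$ otherwise. By \eqref{eq:forest}, we must show that the group has total weight at most $byP_T(y)$.

If $N(w)\cap A=\emptyset$, then $A\cup\{v,w\}$ is independent, so $U\setminus A$ can be colored in at most $bP_T(y)$ ways. Each of these extends to $w$ either in $y$ ways of weight $1$, or in at most $y-1$ ways of weight $\theta^{-1}$.

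If $N(w)\cap A\ne\emptyset$, the group corresponds to the $y$-colorings of $G-v-A$. When $N(w)\subseteq A$, add $w$ to $T$ as an isolated vertex; there are at most $byP_T(y)$ colorings, each of weight $1$. Otherwise add $w$ to $T$ as a leaf; there are at most $b(y-1)P_T(y)$ colorings, each of weight $\theta^{-1}$.
\end{proof}

\section{Setup}\label{sec:setup}

Write $\sigma(G)=p_q(G)/p_q(K_k)$. For connected $G$, this is the ratio of the two sides of \eqref{eq:tomescu}. Direct computation gives
\begin{equation}\label{eq:cliques}
p_q(K_k)=\theta^{k-2}p_{q-1}(K_{k-1}),\qquad p_q(C_j)=\frac yq\big(1+(-1)^jy^{1-j}\big).
\end{equation}
We have $p_q(C_3)=\theta$, and we put
\[
\gamma=p_q(C_4)=1-\frac1y+\frac1{y^2},\qquad \lambda=p_q(C_5)=1-\frac1y+\frac1{y^2}-\frac1{y^3}.
\]
Then $\theta<\lambda\le p_q(C_j)\le\gamma<1$ for all $j\ge4$. In this notation, the inequality in Theorem \ref{thm:main} reads $\sigma(G)\le p_q(C_{n-k+2})=\sigma(G_{n,k})$.

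\begin{lem}\label{lem:ear}
Add to a graph $H$ a path with $t\ge2$ new interior vertices, whose ends lie in one component of $H$ and may coincide. This multiplies $p_q(H)$ by at most $\gamma$.
\end{lem}
\begin{proof}
The interior has $(y^{t+1}-(-1)^ty)/q$ colorings if the ends have the same color, and $(y^{t+1}+(-1)^t)/q$ otherwise. Both numbers are at most $(y^{t+1}+y^{t-2})/q=\gamma y^t$.
\end{proof}

Part (b) of the next lemma is the clique case treated by Yang \cite{Ya}. We include a short proof.

\begin{lem}\label{lem:clique}
Let $G$ be a connected graph on $n>k$ vertices containing a $k$-clique $K$.
\begin{enumerate}
\item[(a)] If the $2$-core of $G$ is not $K$, then $\sigma(G)\le\gamma$.
\item[(b)] If $G$ is $2$-connected and $G\not\cong G_{n,k}$, then $\sigma(G)<p_q(C_{n-k+2})$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), there is a vertex outside $K$ with two neighbors in $K$, or a path attached to $K$ as in Lemma \ref{lem:ear}, or a cycle disjoint from $K$. Adding any of these to $K$ multiplies $p_q$ by at most $\gamma$, and \eqref{eq:mono} applies.

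In (b), if $n=k+1$ then the extra vertex has at least three neighbors, so $\sigma(G)<\theta$. Let $n\ge k+2$. We show that $\sigma(G)<\lambda$. An \emph{ear} of a subgraph will mean a path with distinct ends in the subgraph and nonempty interior outside it. Let $Q$ be a shortest ear of $K$. If $Q$ has one interior vertex, then $\sigma(G)\le\theta<\lambda$.

Otherwise $K\cup Q$ is an induced subgraph, since any further edge would give a shorter ear. As $G\not\cong G_{n,k}$, there is an ear $Q'$ of $K\cup Q$. We claim that adding $Q'$ multiplies $p_q$ by at most $\theta(1+(y-1)^{-2})$. This number exceeds $\gamma$, so by Lemma \ref{lem:ear} we may assume that $Q'$ has one interior vertex. By the choice of $Q$, some end $x$ of $Q'$ is interior to $Q$. In a random coloring of $K\cup Q$, given the colors of all other vertices, $x$ has at least $y-1$ equally likely colors. So the ends of $Q'$ agree with probability at most $1/(y-1)$, and the interior vertex has on average at most $y-1+1/(y-1)$ available colors. This proves the claim.

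Finally $\gamma(1+(y-1)^{-2})<1$, because $y^2-y+1<(y-1)^3$ for $y\ge3$. Hence $\sigma(G)<\theta$.
\end{proof}

The main work is the following bound for critical graphs.

\begin{thm}\label{thm:lambda}
If $q\ge5$, then every $k$-critical graph $G\ne K_k$ has $\sigma(G)<\lambda$.
\end{thm}

Suppose that this fails. Take the least $k$ for which it fails and a corresponding $q$, and call a counterexample with the fewest vertices \emph{bad}. We use the standard facts that a $k$-critical graph other than $K_k$ is $2$-connected, has at least $k+2$ vertices, has minimum degree at least $k-1$, and, by Brooks' theorem, has a vertex of degree at least $k$ (see \cite{JT}).

For an independent set $X$ in a connected graph $G$ with $\chi(G)=k$, let $G/X$ be obtained by identifying the vertices of $X$. It is connected, has chromatic number at least $k$, and satisfies
\begin{equation}\label{eq:identify}
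\Pr[X\text{ is monochromatic}]=y^{1-|X|}\,\frac{\sigma(G/X)}{\sigma(G)}.
\end{equation}
This gives a version of \cite[Lemma 6]{FHM}.

\begin{lem}\label{lem:prob}
In a uniformly random $q$-coloring of a bad graph $G$, any two vertices have the same color with probability at most $\varepsilon_2=\gamma/(\lambda y)$, and any three with probability at most $\varepsilon_3=1/(\lambda y^2)$.
\end{lem}
\begin{proof}
We may assume that the set $X$ in question is independent. If $G/X$ has no $k$-clique, then $\sigma(G/X)<\lambda$ by \eqref{eq:mono} and the minimality of $G$. If it has one, then $\sigma(G/X)\le1$. When $|X|=2$ the last bound improves to $\gamma$ by Lemma \ref{lem:clique}(a), since $G/X$ has more than $k$ vertices and minimum degree at least two. Now apply \eqref{eq:identify} with $\sigma(G)\ge\lambda$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We first choose a frame in which $S$ is large on average. Put $L=k-\E[S(c)]$.

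\begin{lem}\label{lem:frame}
A bad graph $G$ has a frame satisfying one of the following:
\begin{enumerate}
\item[(i)] $L\le(k-2)\varepsilon_2+2\varepsilon_3$;
\item[(ii)] $L\le(k-1)\varepsilon_2+\varepsilon_3$ and $\nu\le1-(y-2)/y^3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v$ be a vertex of degree at least $k$.

Suppose first that $G-v-w$ is connected for some non-neighbor $w$ of $v$. Take $J=\{w\}$, and order $U$ by distance in $G[U]$ from a neighbor of $v$. There are at least $k$ test sets. All have at least two elements, and $N(w)$ has at least three. Thus $L\le(k-1)\varepsilon_2+\varepsilon_3$ by Lemma \ref{lem:prob}.

Since $\chi(G[U])\ge k-1\ge3$, some edge $xx'$ lies within one distance level. If one of its ends, say $x$, is adjacent to $v$, put $x'$ before $x$. The test set of $x$ then has at least three elements, and (i) holds. Otherwise choose a neighbor of each of $x,x'$ in the previous level. With probability at least $1-2/y$ neither chosen vertex enters $\mathbf A$, and then both $x$ and $x'$ are free. So $\Pr[x,x'\in\mathbf A]\ge(1-2/y)/y^2$, and (ii) holds.

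Now suppose that every non-neighbor of $v$ is a cut vertex of $G-v$, and take $J=\emptyset$. If $G-v$ has no cut vertex, then $v$ is adjacent to all other vertices. Any frame at $v$ then has $S=|V|-2\ge k$, so (i) holds.

Otherwise take two end-blocks of $G-v$ and remove from each its cut vertex. We obtain two disjoint connected subsets of $N(v)$, each of size at least $k-2\ge2$. Choose an edge in each, and extend these two edges to a spanning tree of $G-v$. Root the tree in $N(v)$ and order $U$ so that parents precede children. The later ends of the two edges have test sets that contain an edge, and these are never monochromatic. If $\deg v\ge k+1$, then $\E[S]\ge2+(k-2)(1-\varepsilon_2)$, which gives (i).

Since $\deg v\ge 2k-4$, the only case left is $\deg v=k=4$. Then the two end-blocks are triangles, and they contain all the non-cut vertices of $G-v$. So $G-v$ consists of two triangles joined by a path. The path has no interior vertex, since $G$ has minimum degree at least three, and it has positive length, since $G$ is not $3$-colorable. Thus $G$ is the Moser spindle, for which $P_G(q)=(q)_4(q-2)(q^2-3q+4)$. This gives $\sigma(G)=\theta(1-1/y+2/y^2)<\lambda$, so $G$ is not bad.
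\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Take a bad graph and the frame from Lemma \ref{lem:frame}. Since $\varepsilon_3\le\varepsilon_2$, in both cases
\begin{equation}\label{eq:L}
\lambda L\le\frac{(k-1)\gamma}{y}+\frac1{y^2}.
\end{equation}
We use Bernoulli's inequality $\theta^{-j}\ge1+j/(y-1)$, which holds for every integer $j$.

Let $k\ge5$. In the Peeling Lemma we may take $b=p_{q-1}(K_{k-1})$. This follows from \eqref{eq:mono} together with the minimality of $k$ if $q\ge6$, and together with the case $q=k=4$ of \eqref{eq:tomescu} if $q=5$. By \eqref{eq:cliques} we obtain $\lambda\,\E[\theta^{-(S-k+2)}]\le1$, and hence $\lambda(q-L)\le y-1$. But $\lambda q=y-y^{-3}$ and $k-1\le y$, so \eqref{eq:L} gives the contradiction
\[
\lambda(q-L)\ge y-\frac1{y^3}-\gamma-\frac1{y^2}=y-1+\frac{y^2-2y-1}{y^3}>y-1.
\]

Let $k=4$. A non-bipartite graph contains an odd cycle, so by \eqref{eq:cliques} we may take $b=\theta$. We have $p_q(K_4)=(y-1)(y-2)/y^2$ and $\E[\theta^{-(S-3)}]\ge(y-L)/(y-1)$. The Peeling Lemma therefore gives
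\begin{equation}\label{eq:up}
\lambda(y-L)\le\nu\,\frac{(y-1)^4}{y^2(y-2)}=\nu\Big(y-2+\frac2y+\frac1{y^2(y-2)}\Big).
\end{equation}
On the other hand, \eqref{eq:L} gives
\begin{equation}\label{eq:down}
\lambda(y-L)\ge y-1-\frac2y+\frac1{y^2}-\frac3{y^3}.
\end{equation}
These are incompatible for $y\ge5$, since then $\nu\le1$ and
\[
\Big(1-\frac4y\Big)+\frac1{y^2}\Big(1-\frac3y-\frac1{y-2}\Big)>0.
\]
For $y=4$, \eqref{eq:up} and \eqref{eq:down} read $161\le64\lambda(y-L)\le162\nu$. In case (i) of Lemma \ref{lem:frame}, the lower bound improves by $64\lambda(\varepsilon_2-\varepsilon_3)=9$ to $170$. In case (ii), $162\nu\le162\cdot31/32<157$. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $q=k=4$ is contained in \cite[Theorem 1.2]{EEFH}, so let $q\ge5$. If $G$ contains $K_k$, apply Lemma \ref{lem:clique}(b). Otherwise $G$ has a $k$-critical subgraph $H\ne K_k$. Then $n\ge k+2$ and $\sigma(G)\le\sigma(H)<\lambda\le p_q(C_{n-k+2})$.
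\end{proof}

\begin{cor}\label{cor:gap}
If $G$ is connected, $\chi(G)\ge k$, and the $2$-core of $G$ is not $K_k$, then $\sigma(G)\le\gamma$.
\end{cor}
\begin{proof}
Use Lemma \ref{lem:clique}(a) if $G$ contains $K_k$. Otherwise apply Theorem \ref{thm:main} to a $k$-critical subgraph.
\end{proof}

\section{Graphs Without a $k$-Clique}\label{sec:stable}

In this section $k$ varies and $q=k+r$ varies with it. All estimates are uniform in $r\ge0$. Put
\[
\delta_k=\sigma(D_k)=\frac{(r+2)^2+1}{y^2},
\]
and let $a_k$ be the supremum of $\sigma(G)$ over $k$-critical graphs $G\ne K_k$. Then $\delta_k\le a_k\le1$ by Corollary \ref{cor:gap}. We have $\delta_k\ge(1+\frac{k-3}{r+2})^{-2}$. Treating $q\le 2k$ and $q\ge 2k$ separately, we get
\begin{equation}\label{eq:delta}
\delta_k\ge k^{-2}\qquad\text{and}\qquad\delta_k\ge\exp(-4k\log k/q).
\end{equation}

We need three known results. The first is Gallai's theorem \cite{Ga} that a $j$-critical graph with connected complement has at least $2j-1$ vertices. Every critical graph is a join of critical graphs with connected complements, and each of these factors is a single vertex or has $j\ge3$. So a $k$-critical graph other than $K_k$ and $D_k$ has at least $k+3$ vertices, and one with no universal vertex has at least $5k/3$.

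The second is the Overprediction Lemma of \cite{FHM}. Order the vertices of a $q$-colorable graph $G$, and let $X(c,v)$ be the number of colors that $c$ does not use on the earlier neighbors of $v$. Then $\log P_G(q)\le\sum_v\E[\log X(c,v)]$ for a uniformly random coloring $c$. These two tools are also combined in \cite{SWZ}.

The third is the inequality of Sah, Sawhney, Stoner and Zhao \cite{SSSZ}. If $F$ has degrees $d_u\ge1$, then
\begin{equation}\label{eq:sssz}
P_F(q)\le\prod_{uv\in E(F)}P_{K_{d_u,d_v}}(q)^{1/(d_ud_v)}.
\end{equation}

Identifying two vertices may create a $k$-clique. The next lemma shows that this does no harm.

\begin{lem}\label{lem:dense}
Let $k$ be large. If $F$ contains a $k$-clique $K$, has at least $1.5k$ vertices, and has minimum degree at least $0.9k$, then $\sigma(F)\le\delta_k$.
\end{lem}
\begin{proof}
By \eqref{eq:delta} it suffices to show $\sigma(F)\le\exp(-\Omega(k^2/q))$. Let $W$ be the set of vertices outside $K$ with more than $k/4+1$ neighbors in $K$. If $|W|\ge k/4$, then $\sigma(F)\le(1-k/(4y))^{k/4}$, as required.

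Otherwise $H=F-K-W$ is nonempty and has minimum degree at least $d=\lceil k/4\rceil$. Since $H$ is disjoint from $K$, we have $\sigma(F)\le p_q(H)$. Let $\rho=P_{K_{d,d}}(q)/y^{2d}$. The number $X$ of distinct values among $d$ independent uniform colors stochastically dominates $\mathrm{Bin}(d,1/2)$, so
\[
\rho=\Big(\frac qy\Big)^{2d}\E\Big[\Big(1-\frac Xq\Big)^d\Big]\le e^{2d/y}\Big(\frac{1+e^{-d/q}}2\Big)^d\le\exp\Big(\frac{2d}y-\frac{d^2}{4q}\Big)=\exp(-\Omega(k^2/q)).
\]
For $i,j\ge d$ we have $P_{K_{i,j}}(q)\le\rho y^{i+j}$. Summing over the edges of $H$ gives $\sum(d_u+d_v)/(d_ud_v)=|H|$, and hence $\sum1/(d_ud_v)\ge1/2$. Now \eqref{eq:sssz} yields $p_q(H)\le P_H(q)/y^{|H|}\le\rho^{1/2}$.
\end{proof}

\begin{lem}\label{lem:step}
There is an absolute constant $k_1\ge5$ such that, for $k\ge k_1$, every $k$-critical graph $G$ other than $K_k$ and $D_k$ satisfies $\sigma(G)<\delta_k$ or $\sigma(G)\le\theta^3a_{k-1}$.
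\end{lem}
\begin{proof}
Suppose that this fails along a sequence of pairs $(k,q)$ with $k\to\infty$. For each pair take a counterexample $G$ of least order $n$. Write $\sigma'$ for $\sigma$ with parameters $(k-1,q-1)$. A universal vertex $v$ would give $\sigma(G)=\theta^{n-k}\sigma'(G-v)\le\theta^3a_{k-1}$. Hence $n\ge5k/3$.

Let $X$ be a pair of non-adjacent vertices. If $G/X$ contains $K_k$, then $\sigma(G/X)\le\delta_k$ by Lemma \ref{lem:dense}. If not, then $\sigma(G/X)\le\max\{\delta_k,\theta^3a_{k-1}\}$ by the minimality of $n$. In both cases $\sigma(G/X)\le\sigma(G)$. By \eqref{eq:identify}, any two vertices of $G$ have the same color with probability at most $1/y$.

We next bound $n$ and $q$. Fix $k-1$ neighbors of each vertex $v$, and order $V$ at random. The number $j$ of these neighbors preceding $v$ is uniform on $\{0,\dots,k-1\}$. Given the ordering, the mean of $X(c,v)$ is at most $q-j+\binom j2/y$. The Overprediction Lemma and Jensen's inequality give
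\[
P_G(q)\le\Big(q-\frac{k-1}2+\frac{(k-1)(k-2)}{6y}\Big)^n.
\]
With $\tau=k/q\le1$, this implies $-\log p_q(G)\ge n\tau(1/2-\tau/6-o(1))$. On the other hand,
\[
-\log p_q(K_k)\le-k\int_0^1\log(1-\tau t)\,dt=k\sum_{j\ge1}\frac{\tau^j}{j(j+1)}\le\frac{k\tau(1+\tau)}2,
\]
and $-\log\sigma(G)\le-\log\delta_k=o(k\tau)$ by \eqref{eq:delta}. Thus
\[
\frac53\le\frac nk\le\frac{3(1+\tau)}{3-\tau}+o(1).
\]
So $\tau\ge3/7-o(1)$, and for large $k$ we have $q\le3k$ and $n\le4k$. In particular $\theta^{-n}=O(1)$.

Now let $v$ have maximum degree $d\ge k$, and let $R$ be the set of its non-neighbors. For $A\subseteq R$, let $\mu(A)=y^{-|A|}\theta^{|R|-|A|}$; this is the law of a random subset of density $1/y$. Summing over the color class $A\cup\{v\}$ of $v$ and using \eqref{eq:cliques}, we find
\[
\sigma(G)=\sum_{A\subseteq R\text{ independent}}\mu(A)\,\theta^{\,d-k+2-\comp(F_A)}\,\sigma'(F_A),\qquad F_A=G-v-A.
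\]
Each $F_A$ has chromatic number at least $k-1$, so $\sigma'(F_A)\le1$. Under $\mu$, the size of $A$ is binomial with bounded mean. Hence the terms with $|A|>k/20$ contribute $o(k^{-2})=o(a_{k-1})$.

If $|A|\le k/20$, then $F_A$ has at least $1.5k$ vertices and minimum degree at least $0.9k$, so it has at most four components. Also $\sigma'(F_A)\le a_{k-1}$, by Lemma \ref{lem:dense} if $F_A$ contains $K_{k-1}$ and by \eqref{eq:mono} otherwise. Therefore
\[
1-o(1)=\theta^3<\frac{\sigma(G)}{a_{k-1}}\le\theta^{d-k-2}\,\mu(A\text{ is independent})+o(1).
\]
This forces $d=k+o(k)$ and $\mu(A\text{ is independent})=1-o(1)$. Each edge inside $R$ equals $A$ with probability at least $y^{-2}\theta^n$, so $R$ spans $o(k^2)$ edges.

Since $|R|\ge(2/3-o(1))k$ and all degrees are $k+o(k)$, at least $(2/3-o(1))k^2$ edges join $R$ to $N(v)$. Consequently $N(v)$ spans at most $(1/6+o(1))k^2$ edges. A graph with $e$ edges has chromatic number at most $\sqrt{2e}+1$. Coloring $N(v)$ and $R\cup\{v\}$ separately gives $\chi(G)\le(1/\sqrt3+o(1))k$, a contradiction.
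\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $C=(r+2)^2+1$ and $t_k=(r+k-1)^3a_k$. For $k\ge k_1$, Lemma \ref{lem:step} gives $t_k\le\max\{(r+k-1)C,\,t_{k-1}\}$. By induction,
\[
t_k\le\max\{(r+k-1)C,\ (r+k_1)^3\}.
\]
Let $k\ge k_0=k_1^3+2$. Comparing coefficients of powers of $r$ shows that $(r+k_1)^3\le(r+k-2)C$. Hence $\theta^3a_{k-1}=t_{k-1}/y^3\le(y-1)C/y^3<\delta_k$. By Lemma \ref{lem:step}, every $k$-critical graph other than $K_k$ and $D_k$ has $\sigma<\delta_k$.

By \eqref{eq:mono}, the graph $G$ in the theorem has $\sigma(G)\le\delta_k$, with equality only if it contains a copy $H$ of $D_k$. This copy is induced, since $G$ has no $k$-clique. If $H$ is the $2$-core, then equality holds. If not, there is a cycle disjoint from $H$, a path as in Lemma \ref{lem:ear}, or an outside vertex with two neighbors in $H$. Each of these strictly decreases $p_q(H)$; in the last case this is because any two vertices of a critical graph get different colors in some $k$-coloring.
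\end{proof}

\section{Graphs of Given Minimum Degree}\label{sec:mindeg}

From now on $q$ and $k$ are fixed. We first show that a graph with many colorings has a small vertex cover. Disjoint cycles are used for a similar purpose in \cite{EEFH}.

\begin{lem}\label{lem:cover}
If $G$ has $n$ vertices, minimum degree at least three, and $p_q(G)\ge\gamma^t$, then $G$ has a vertex cover of size $O(t\log n)$.
\end{lem}
\begin{proof}
Let $h=\lceil\log_2n\rceil$. We grow a subgraph $H$, starting from the empty graph, as long as $F=G-V(H)$ has an edge $uw$. If $F$ has a cycle of length at most $2h+1$, add it to $H$ as a new component.

Otherwise consider the non-backtracking walks in $F$ of length at most $h$ that start at $u$ or $w$ and do not begin with the edge $uw$. Their last vertices are all distinct. A vertex with no neighbor in $H$ has degree at least three in $F$, and $2^{h+1}-1>n$. So one of the walks from $u$, and one of the walks from $w$, ends at a vertex with a neighbor in $H$. Together with $uw$ they form a path on at least $2$ and at most $2h+2$ vertices. Add this path to $H$, with an edge from each of its ends to $H$.

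By Lemma \ref{lem:ear}, each step either multiplies $p_q(H)$ by at most $\gamma$, or merges two components and leaves $p_q(H)$ unchanged. By \eqref{eq:mono} there are at most $t$ steps of the first kind. Only these steps can create components, so there are at most $2t$ steps in all. At the end, $V(H)$ is a vertex cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mindeg}]
Put $M=(q)_ky^{n-k-\ell+1}$. We may assume that $n$ is large and $P_G(q)\ge M$. Lemma \ref{lem:cover} gives a vertex cover $W$ of size $O(\log n)$. By the pigeonhole principle, some $\ell$-set $Y\subseteq W$ has at least $\sqrt n$ common neighbors outside $W$. So at most $q^{|W|}y^n\theta^{\sqrt n}=o(M)$ colorings are non-constant on $Y$. It follows that $Y$ is independent and $\sigma(G/Y)\ge1-o(1)$. By Corollary \ref{cor:gap}, the $2$-core of $G/Y$ is $K_k$, and exactly $M$ colorings are constant on $Y$.

Let $z$ be the vertex of $G/Y$ that replaces $Y$. Every other vertex of degree at most two is adjacent to $z$. Hence $G/Y$ consists of the clique, a possibly trivial path from the clique to $z$, and leaves attached to $z$; moreover the path has at most one interior vertex. In $G$, each of the leaves has neighborhood exactly $Y$. So at most $q^{k+\ell+1}(q-2)^n$ colorings are non-constant on $Y$, which proves the bound.

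For the last assertion we use the example from \cite{EEFH}. Join an independent $\ell$-set $Y$ completely to the disjoint union of $K_{k-1}$ and $n-k-\ell+1$ isolated vertices. This graph is $k$-chromatic, is $\ell$-connected for large $n$, and has $M$ colorings that are constant on $Y$.
\end{proof}

\section{Large $k$-Critical Graphs}\label{sec:critical}

Put $s=k-1$ and $m=m(n)=((k-2)!\,n)^{1/(k-2)}$. The exponent $1/(k-2)$ comes from work of Lov\'asz \cite{Lo73}, who showed that the complement of an independent set in a $k$-critical graph has size $\Omega(n^{1/(k-2)})$ and that this order can be attained. Both halves of our proof follow that picture, in which almost all vertices correspond to the edges of a hypergraph on a small set.

An $s$-uniform hypergraph is an \emph{$s$-forest} if, for each edge, there is a map from the vertices to $[s]$ under which that edge is the only one to receive all $s$ values. Lov\'asz \cite{Lo79} proved that an $s$-forest on $N$ vertices has at most $\binom{N-1}{s-1}$ edges; see also \cite{Pa}.

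\begin{lem}\label{lem:upper}
Every $k$-critical graph $G$ on $n$ vertices has $P_G(q)\le y^{n-(1-o(1))m}$.
\end{lem}
\begin{proof}
We may assume $P_G(q)\ge y^{n-m}$. Lemma \ref{lem:cover} then gives a vertex cover $W$ of size $O(m\log n)=o(n)$. For each $z\notin W$, take an $s$-coloring of $G-z$. It does not extend to $z$, so some $s$-set $e_z\subseteq N(z)$ receives all $s$ colors. In this coloring every other set $e_{z'}$ misses the color of $z'$. Thus the sets $e_z$ are distinct and form an $s$-forest on $W$.

Fix a small $\varepsilon>0$ and an integer $t$ with $1+q\theta^{t/2}\le y^\varepsilon$. Choose $d$ so that $\Pr[\mathrm{Bin}(d,\varepsilon/s)<t]\le\varepsilon$, and put $D=d+\binom d{s-1}$. Repeatedly delete from the hypergraph a vertex lying in fewer than $D$ edges, together with those edges. At least $n-(D+1)|W|=(1-o(1))n$ edges survive. By Lov\'asz's bound, the set $Y$ of surviving vertices has size at least $(1-o(1))m$.

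Form $Y_0\subseteq Y$ by taking each vertex independently with probability $\varepsilon$. Independently, assign each surviving edge to one of its $s$ vertices at random. Call $u\in Y\setminus Y_0$ \emph{good} if at least $t$ of the edges assigned to it meet $Y_0$. By the choice of $D$, we can greedily select $d$ edges through any $u\in Y$ with distinct representatives different from $u$. The events that such an edge is assigned to $u$ and has its representative in $Y_0$ are independent, each with probability $\varepsilon/s$. So $u$ is good with probability at least $1-2\varepsilon$. Fix an outcome in which the number $g$ of good vertices satisfies
\[
(1-\varepsilon)g-|Y_0|\ge(1-4\varepsilon)|Y|.
\]

Let $H\subseteq G$ consist of $Y_0$ and, for each good $u$, of $t$ paths of length two from $u$ to $Y_0$, through distinct vertices $z$ with $e_z$ assigned to $u$. Given the colors on $Y_0$, at most one color for $u$ agrees with more than half of the far ends of these paths. Hence $u$ and its $t$ middle vertices can be colored in at most $y^t(1+q\theta^{t/2})\le y^{t+\varepsilon}$ ways. Therefore
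\[
p_q(G)\le\frac{P_H(q)}{y^{|H|}}\le\Big(\frac qy\Big)^{|Y_0|}y^{-(1-\varepsilon)g}\le y^{-(1-4\varepsilon)|Y|}.
\]
Since $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

Define the \emph{defect} of a $k$-critical graph to be the least value of $|V\setminus Z|$ over sets $Z$ such that both $Z$ and $N(Z)$ are independent.

\begin{lem}\label{lem:construction}
For every large integer $h$ there is a $k$-critical graph of order $n_h=(1+o(1))h^{2(k-2)}/(k-2)!$ with defect at most $h^2+O(h)$.
\end{lem}
\begin{proof}
We build a graph $\Gamma$ with no $s$-coloring. Start with a \emph{palette} clique $K_s$, and consider only $s$-colorings in which its $i$-th vertex has color $i$. By joining a vertex to part of the palette we can restrict it to any list of colors.

Given vertices $u,w$ and colors $\alpha,\beta$, we can forbid $(c(u),c(w))=(\alpha,\beta)$, and no other pair, by a standard gadget. Join $u$ to $w$ by a new path whose interior vertices have the lists
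\[
\{\alpha,\xi\},\{\xi,\beta\}\quad\text{if }\alpha\ne\beta,\qquad\{\alpha,\xi\},\{\xi,\eta\},\{\eta,\alpha\}\quad\text{if }\alpha=\beta,
\]
where the auxiliary colors are distinct and lie outside $\{\alpha,\beta\}$. So any constraint on the colors of two vertices can be imposed using $O(1)$ new vertices.

A \emph{selector} has vertices $x_1,\dots,x_h$, constrained by $c(x_1)\ne3$, $c(x_h)\ne1$ and
\[
(c(x_i),c(x_{i+1}))\in\{(1,1),(1,2),(2,3),(3,3)\}.
\]
Exactly one index $i$ has $c(x_i)=2$. We call it \emph{selected}, and any index can be the selected one. The selector also has \emph{terminals} $(i,\alpha)$ for $i\in[h]$ and $\alpha\in[s]$. Using gadgets between $x_i$ and $(i,\alpha)$, we force this terminal to have color $\alpha$ if $i$ is selected, and color $s$ otherwise. A selector uses $O(h)$ vertices.

For each $j\in[s-1]$, take a row selector and a column selector. Add an independent set $Y=[h]\times[h]$. Finally add an independent set $Z$ with two kinds of vertices, all of degree $s$.
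\begin{itemize}
\item For each $u=(i,i')\in Y$, each $j\in[s-1]$ and each color $\beta\ne j$, add a \emph{probe} adjacent to $u$. For each $\alpha\ne\beta$, join the probe either to terminal $(i,\alpha)$ of the $j$-th row selector or to terminal $(i',\alpha)$ of the $j$-th column selector. Use each of the two selectors at least once, which is possible as $s\ge3$.
\item For each $(s-1)$-set $e\subseteq Y$, add a vertex $z_e$ adjacent to all of $e$ and to palette vertex $s$.
\end{itemize}
Then $|V(\Gamma)\setminus Z|=h^2+O(h)$. The set $N(Z)$ consists of $Y$, some terminals and one palette vertex, so it is independent.

Suppose that $\Gamma$ has an $s$-coloring. Let $u_j\in Y$ be the point chosen by the $j$-th pair of selectors. For every $\beta\ne j$, the probe for $(u_j,j,\beta)$ is forced to have color $\beta$. So $u_j$ has color $j$. But then $z_e$ sees all $s$ colors for $e=\{u_1,\dots,u_{s-1}\}$, a contradiction.

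Now let $e=\{u_1,\dots,u_{s-1}\}$ be any set of points in distinct rows and distinct columns. We color $\Gamma-z_e$. Let the $j$-th selectors choose $u_j$, give $u_j$ color $j$, and give the rest of $Y$ color $s$. Each $z_{e'}$ with $e'\ne e$ sees color $s$ twice, so it can be colored. Consider the probe for $(u,j,\beta)$. If $u=u_j$, it can take color $\beta$. If $u$ shares exactly one coordinate with $u_j$, then $u\notin e$, so the probe sees color $s$ on $u$ and on a terminal. If $u$ shares no coordinate with $u_j$, the probe sees color $s$ on two terminals. So $\Gamma-z_e$ is $s$-colorable.

A $k$-critical subgraph of $\Gamma$ must therefore contain all these $(1-o(1))\binom{h^2}{s-1}$ vertices $z_e$. Since $|\Gamma|=\binom{h^2}{s-1}+O(h^2)$, it has the stated order, and its intersection with $Z$ gives the bound on the defect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
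The upper bound is Lemma \ref{lem:upper}. For the lower bound, recall that $k$-critical graphs exist of every order $n\ge k+2$ (see \cite{JT}). Let $f(n)$ be the least defect among those of order $n$.

The Haj\'os construction takes disjoint $k$-critical graphs with edges $u_1w_1$ and $u_2w_2$, deletes these edges, identifies $u_1$ with $u_2$, and adds $w_1w_2$. The result is again $k$-critical. In each graph we can choose the edge disjoint from $Z\cup N(Z)$, since otherwise that graph would be $3$-colorable. Thus $f(n'+n''-1)\le f(n')+f(n'')$.

Given a large $n$, take the largest $h$ with $n_h\le n-k-1$. Since $n_{h+1}/n_h\to1$, the number $n'=n-n_h+1\ge k+2$ is $o(n)$. Lemma \ref{lem:construction} gives $f(n)\le(1+o(1))m(n)+f(n')$. By induction $f(n)=O(m(n))$. Hence $f(n')=o(m(n))$, and $f(n)\le(1+o(1))m(n)$.

Take a graph $G$ and a set $Z$ attaining $f(n)$. Give $N(Z)$ color $q$, and color $G-N(Z)$ with $k-1$ other colors, as criticality allows. The vertices of $Z$ may now be recolored independently with any of the first $y$ colors. So $P_G(q)\ge y^{n-f(n)}$.
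\end{proof}

\section{Concluding Remarks}

The only part of Theorem \ref{thm:main} that rests on a computer calculation is the case $q=k=4$, which we took from \cite{EEFH}. The estimates of Section \ref{sec:main} are too weak when $y=3$.

We have proved Theorem \ref{thm:stable} only for large $k$. It is false for $k=4$, since the Moser spindle has a larger value of $\sigma$ than $D_4$ for every $q\ge4$. We know of no other exception.

\begin{ques}
Does Theorem \ref{thm:stable} hold with $k_0=5$?
\end{ques}

Section \ref{sec:critical} also shows that the largest independence number of a $k$-critical graph of order $n$ is $n-(1+o(1))m(n)$, which identifies the constant in the theorem of \cite{Lo73}. The exact maximizers in Theorem \ref{thm:critical} remain unknown.

\begin{thebibliography}{99}
\bibitem{BE} J. Brown and A. Erey, New bounds for chromatic polynomials and chromatic roots, \emph{Discrete Math.} 338 (2015), 1938--1946.
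\bibitem{EEFH} J. Engbers, A. Erey, J. Fox and X. He, Tomescu's graph coloring conjecture for $\ell$-connected graphs, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:1912.03236.
\bibitem{FHM} J. Fox, X. He and F. Manners, A proof of Tomescu's graph coloring conjecture, \emph{J. Combin. Theory Ser. B} 136 (2019); arXiv:1712.06067.
\bibitem{Ga} T. Gallai, Kritische Graphen II, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 373--395.
\bibitem{JT} T. R. Jensen and B. Toft, \emph{Graph Coloring Problems}, Wiley, 1995.
\bibitem{KM4} F. Knox and B. Mohar, Maximum number of colourings: 4-chromatic graphs, \emph{J. Combin. Theory Ser. B} 144 (2020); arXiv:1708.01781.
\bibitem{KM5} F. Knox and B. Mohar, Maximum number of colourings: 5-chromatic case, \emph{Electron. J. Combin.} 26(3) (2019), P3.40.
\bibitem{Lo73} L. Lov\'asz, Independent sets in critical chromatic graphs, \emph{Studia Sci. Math. Hungar.} 8 (1973), 165--168.
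\bibitem{Lo79} L. Lov\'asz, Topological and algebraic methods in graph theory, in \emph{Graph Theory and Related Topics}, Academic Press, 1979, 1--14.
\bibitem{Pa} O. Parekh, Forestation in hypergraphs: linear $k$-trees, \emph{Electron. J. Combin.} 10 (2003), N12.
\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, \emph{Invent. Math.} 221 (2020), 665--711.
\bibitem{SWZ} S. Sun, Y. Wang and J. Zeng, A proof of Tomescu's generalized coloring conjecture, arXiv:2612.11866.
\bibitem{To71} I. Tomescu, Le nombre des graphes connexes $k$-chromatiques minimaux aux sommets \'etiquet\'es, \emph{C. R. Acad. Sci. Paris} 273 (1971), 1124--1126.
\bibitem{To90} I. Tomescu, Maximal chromatic polynomials of connected planar graphs, \emph{J. Graph Theory} 14 (1990), 101--110.
\bibitem{Ya} Y. Yang, Some results on the maximal chromatic polynomials of $2$-connected $k$-chromatic graphs, arXiv:2310.16382.
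\end{thebibliography}

\end{document}
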